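\documentclass{amsart}
\usepackage{amssymb,amsmath,times,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}

\title{The number of Tutte polynomials of matroids over a given field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Elementary counting shows that the matroids on $n$ elements have at
  most $2^{O(n^3)}$ different Tutte polynomials, and that those
  representable over $\mathrm{GF}(q)$ have at most $q^{O(n^2)}$.  We
  prove that these are the only limitations, up to a constant factor
  in the exponent.  For every field $\F$, the logarithm of the number
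  of Tutte polynomials of $\F$-representable matroids on $n$ elements
  is $\Theta(n^2\min\{n,\log|\F|\})$, with absolute implied constants.
  In particular, there are $2^{\Theta(n^3)}$ Tutte polynomials of
  $n$-element matroids, even of rational ones.  We also show that the
  binary linear codes of length $n$ have $2^{\Theta(n^2)}$ different
  weight enumerators.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Tutte polynomial} of a matroid $M$,
$$T(M;x,y)=\sum_{S\subseteq E(M)}(x-1)^{r(M)-r(S)}(y-1)^{|S|-r(S)},$$
specializes to the chromatic polynomial of a graph, the characteristic
polynomial of a hyperplane arrangement, and the weight enumerator of a
linear code (see \cite{BO}).  Much work has been devoted to how well it
tells graphs and matroids apart; Bonin and de Mier \cite{survey} survey
that work.  Bollob\'as, Pebody, and Riordan \cite{BPR} conjectured that
almost every graph is determined by its Tutte polynomial.  For
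matroids, the corresponding statement fails for a simple reason.  Knuth
\cite{knuth} showed that the number of matroids on $n$ elements is
doubly exponential in $n$, whereas a Tutte polynomial is given by
$O(n^2)$ integers with $O(n)$ bits each, so there are only $2^{O(n^3)}$
Tutte polynomials to go around.

That argument leaves open how many Tutte polynomials there really are.
The question is especially natural for representable matroids, for
which there is no such disparity.  At most $q^{O(n^2)}$ matroids on $n$
elements are representable over $\mathrm{GF}(q)$, and Nelson
\cite{nelson} proved that, for $n\geq 12$, at most $2^{n^3/4}$ are
representable over any field at all.  So the Tutte polynomial of a
representable matroid has room for a fixed proportion of the
information needed to describe the matroid.  Is that room used?

We show that it is, over every field.  Let $\tau(n)$ be the number of
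different Tutte polynomials of $n$-element matroids, and let
$\tau_\F(n)$ be the number of those that come from matroids
representable over the field $\F$.  Theorem \ref{thm:main} gives
$$\log\tau_\F(n)=\Theta\bigl(n^2\min\{n,\log|\F|\}\bigr)
\qquad\text{and}\qquad \log\tau(n)=\Theta(n^3),$$ uniformly in $\F$.
The difficulty is that changing one entry of a representing matrix can
change the ranks of exponentially many sets, in a way that depends on
all of the other entries.  To separate these effects, we expand the
Tutte polynomial about the point $(-1,-1)$.  There, using a parallel
pair, or failing to use all of a series pair, contributes a factor that
vanishes.  We attach $O(k)$ such pairs to an arbitrary $k\times k$
matrix so that each of its $k^2$ entries first appears in its own term
of the expansion.  A single auxiliary matrix, shared by all of the
entries, then makes that term reveal many bits of the entry.  We do not
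determine the constants in the exponents, and we do not decide whether
almost all matroids over a fixed finite field are determined by their
Tutte polynomials.

Section \ref{sec:back} contains the background, the upper bounds, and
an account of earlier lower bounds.  The expansion is carried out in
Section \ref{sec:tools}.  We apply it to representable matroids in
Section \ref{sec:fields}, and we give a one-variable counterpart, for
weight enumerators, in Section \ref{sec:codes}.

\section{Notation, background, and earlier bounds}\label{sec:back}

We refer to Oxley \cite{oxley} for matroid theory.  We write $[k]$ for
$\{1,2,\ldots,k\}$.  Logarithms have base $2$, and $\log|\F|=\infty$ if
$\F$ is infinite.  The \emph{weight} of a vector $z$ is the size of its
support, $\supp(z)$.  The \emph{corank} and \emph{nullity} of a set $S$
in a matroid $M$ are $r(M)-r(S)$ and $|S|-r(S)$.  It is convenient to
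work with the \emph{rank generating polynomial},
$$R(M;u,v)=T(M;u+1,v+1)=\sum_{S\subseteq E(M)}u^{r(M)-r(S)}v^{|S|-r(S)}.$$
Adjoining a loop multiplies $R(M)$ by $1+v$, and adjoining a coloop
multiplies it by $1+u$.  In particular, $\tau_\F(n)$ is nondecreasing
in $n$.

Let $A$ be a matrix over $\F$ whose rows and columns are indexed by
disjoint sets $\mathcal{R}$ and $\mathcal{C}$.  We let $M(A)$ be the
matroid on $\mathcal{R}\cup\mathcal{C}$ that is represented by the
columns of $[\,I\mid A\,]$.  For $X\subseteq\mathcal{R}$ and
$Y\subseteq\mathcal{C}$, let $A[X,Y]$ be the submatrix with rows $X$
and columns $Y$.  The set $(\mathcal{R}-X)\cup Y$ has rank
$|\mathcal{R}|-|X|+\rk A[X,Y]$ in $M(A)$, so its term in $R(M(A))$ is
\begin{equation}\label{eq:term}
  u^{|X|-\rk A[X,Y]}\,v^{|Y|-\rk A[X,Y]}.
\end{equation}

Parallel extension repeats a column of a representation, and series
extension is the dual operation, so both preserve representability over
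$\F$.  (We allow a loop to be repeated, which gives another loop, and
dually for coloops.)  The next lemma is a form of the well-known
formulas for thickening and stretching; see \cite{BO,JVW}.

\begin{lemma}\label{lem:pairs}
  Let $Z$ and $Z'$ be disjoint subsets of $E(M)$.  Form $M'$ from $M$
  by adding one element in parallel with each element of $Z$ and one
  element in series with each element of $Z'$.  Then
  $$R(M';u,v)=\sum_{S\subseteq E(M)}
  (2+v)^{|S\cap Z|}(2+u)^{|Z'-S|}\,u^{r(M)-r(S)}v^{|S|-r(S)}.$$
\end{lemma}

\begin{proof}
  To a subset $S'$ of $E(M')$, associate the subset $S$ of $E(M)$ that
  agrees with $S'$ outside of the new pairs, contains $e\in Z$ if and
  only if $S'$ meets the parallel pair of $e$, and contains $e\in Z'$
  if and only if $S'$ contains the series pair of $e$.  For a single
  parallel extension, $S'$ and $S$ have the same corank, and their
  nullities are equal unless $S'$ contains the pair, in which case that
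  of $S'$ is greater by one.  Dually, for a single series extension,
  they have the same nullity, and their coranks are equal unless $S'$
  misses the pair, in which case that of $S'$ is greater by one.  Apply
  these facts to one pair at a time, and sum over all $S'$ that give
  the same set $S$.
\end{proof}

The upper bounds are standard counting arguments (compare
\cite{survey,BO}).

\begin{lemma}\label{lem:upper}
  We have $\tau(n)\leq (n+1)2^{(n+1)(n+2)^2/4}$.  If $|\F|=q$ is
  finite, then also $\tau_\F(n)\leq (n+1)q^{n^2/4}$.
\end{lemma}

\begin{proof}
  There are $n+1$ possible ranks.  If $M$ has rank $r$, then $R(M)$ is
  given by $(r+1)(n-r+1)\leq (n+2)^2/4$ integers, each between $0$ and
  $2^n$.  If $M$ is also $\F$-representable, then it is isomorphic to
  $M(A)$ for some $r\times(n-r)$ matrix $A$ over $\F$.
\end{proof}

The earlier lower bounds that we know of are exponential in $n$, and
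they are by-products of work on other questions.
\begin{itemize}
\item De Mier \cite{demier} showed that nested matroids are determined
  by their Tutte polynomials.  This gives $\tau_\F(n)\geq 2^n$ when
  $\F$ is infinite.
\item Chan, Kontorovich, and Pak \cite{CKP} used continued fractions to
  show that the number of spanning trees, $T(1,1)$, takes exponentially
  many values on simple planar graphs of a given order.  Alon, Buci\'c,
  and Gishboliner \cite{ABG} gave a short proof with a better base.
  This gives an exponential lower bound over every field.
\end{itemize}
Also related are the formulas of Ferroni and Schr\"oter \cite{FS},
which express the Tutte polynomial of an elementary split matroid in
terms of the number of cyclic flats of each size and rank.  Those
formulas can be used to produce many Tutte polynomials, but they give
no control over representability, and we do not use them.

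We will need Hoeffding's inequality \cite{hoeffding} in the following
form.  If $\xi$ is a sum of at most $L$ independent random variables
with values in $\{0,1\}$, and $\delta>0$, then each of the events
$\xi\geq\mathbb{E}\xi+\delta L$ and $\xi\leq\mathbb{E}\xi-\delta L$ has
probability at most $e^{-2\delta^2L}$.

\section{The tools}\label{sec:tools}

We start with a linear code in which the generators have different
weights and are lighter than all other nonzero words, apart from their
own multiples.  The proof adapts the usual random argument for the
Gilbert--Varshamov bound so that the size of the field plays no role.
Here and below, we make no attempt to optimize constants.

\begin{lemma}\label{lem:code}
  Let $\F$ be a field and $k$ be a positive integer.  Set $\ell=5201k$
  and $w_j=1200k+j$ for $j\in[k]$.  There are vectors
  $z_1,z_2,\ldots,z_k\in\F^\ell$ such that
  \begin{itemize}
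  \item[(a)] $z_j$ has weight $w_j$ for each $j\in[k]$, and
  \item[(b)] each linear combination of $z_1,z_2,\ldots,z_k$ with at
    least two nonzero coefficients has weight greater than $1300k$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Set $L=4000k$.  Let $W$ be a random $L\times k$ matrix over $\F$
  whose entries are independent, each being $1$ with probability $1/4$
  and $0$ otherwise.  Each column has expected weight $1000k$.  By
  Hoeffding's inequality with $\delta=1/20$, the probability that some
  column has weight greater than $1200k$ is at most $ke^{-20k}$.

  Call $c\in\F^k$ \emph{mixed} if it has at least two nonzero entries.
  A fixed mixed vector $c$ is annihilated by a random row with
  probability at most $5/8$.  To see this, condition on all entries of
  the row except two at which $c$ is nonzero.  Changing exactly one of
  these two entries changes the product of the row with $c$.  So the
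  outcomes for which the product is zero are all among $00$ and $11$,
  which have total probability $5/8$, or all among $01$ and $10$, which
  have total probability $3/8$.

  For each $k\times k$ matrix of zeros and ones whose kernel contains a
  mixed vector, fix one such vector.  For a $k$-subset $I$ of $[L]$,
  let $c_I$ be the vector so fixed for the submatrix of $W$ with rows
  $I$, if there is one.  Suppose that $Wc$ has weight at most $1300k$
  for some mixed vector $c$.  More than $k$ rows annihilate $c$, so
  some set $I$ of exactly $k$ of them spans all of them.  Then $c_I$ is
  defined, and each row that annihilates $c$ annihilates $c_I$.  Thus
  $Wc_I$ has weight at most $1300k$.

  Now fix $I$ and condition on the rows in $I$, assuming that $c_I$ is
  defined.  The other $3999k$ rows are independent, and the expected
  number of them that do not annihilate $c_I$ is at least
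  $\frac{3}{8}\cdot 3999k>1300k+L/25$.  By Hoeffding's inequality with
  $\delta=1/25$, the vector $Wc_I$ has weight at most $1300k$ with
  probability less than $e^{-12k}$.  There are
  $\binom{L}{k}\leq(4000e)^k<e^{10k}$ choices of $I$.

  Since $ke^{-20k}+e^{-2k}<1$, there is a matrix $W$ whose columns have
  weight at most $1200k$ and satisfy (b).  Append $1201k$ more rows,
  and put just enough ones in the new part of column $j$ to bring its
  weight to $w_j$.  This does not decrease the weight of any linear
  combination of the columns.
\end{proof}

The second tool supplies many different integers.  For a word
$a=(a_1,a_2,\ldots,a_p)$ in $\{2,3\}^p$, define
\begin{equation}\label{eq:continuant}
  K_{-1}=0,\qquad K_0=1,\qquad K_i=a_iK_{i-1}+K_{i-2}\quad\text{for }i\in[p].
\end{equation}
The integer $K(a)=K_p$ is the \emph{continuant} of $a$.  Encoding words
by continuants, and passing from pairs of values to single values as in
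the next proof, are ideas that we take from the work on spanning trees
in \cite{ABG,CKP}.

\begin{lemma}\label{lem:continuant}
  For $p\geq 1$, the continuant takes at least $2^{(p-1)/2}$ values on
  $\{2,3\}^p$.
\end{lemma}

\begin{proof}
  Let $b\in\{2,3\}^{p-1}$.  The continuants of the words $(b,2)$ and
  $(b,3)$ are $2K_{p-1}+K_{p-2}$ and $3K_{p-1}+K_{p-2}$, so together
  they determine $K_{p-1}$ and $K_{p-2}$.  Since
  $0\leq K_{i-2}<K_{i-1}$ for all $i\in[p]$, dividing $K_i$ by
  $K_{i-1}$ gives the $i$th letter as the quotient and $K_{i-2}$ as the
  remainder.  Thus this pair of continuants determines $b$.  So there
  are at least $2^{p-1}$ ordered pairs of values.
\end{proof}

We now describe the auxiliary matrix.  A \emph{bordered matrix} over
$\F$ is a family of matrices
$$B(\lambda)=\begin{pmatrix}\lambda&\alpha\\ \beta&B\end{pmatrix},
\qquad\lambda\in\F,$$ where $B$ is a matrix whose rows and columns are
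indexed by disjoint, possibly empty, sets $G$ and $G'$, and $\alpha$
and $\beta$ are a row and a column of the appropriate lengths.  Only
the corner entry varies.  The \emph{size} of the bordered matrix is
$|G|+|G'|$.  For $X\subseteq G$ and $Y\subseteq G'$, let
$\rho_\lambda(X,Y)$ be the rank of the submatrix of $B(\lambda)$ that
uses the first row and the rows in $X$, and the first column and the
columns in $Y$.  Define the Laurent polynomial
$$\Phi_\lambda(u,v)=\sum_{X\subseteq G,\ Y\subseteq G'}
u^{|X|-\rho_\lambda(X,Y)}\,v^{|Y|-\rho_\lambda(X,Y)}.$$ The
\emph{capacity} of the bordered matrix is the number of different
values of $\Phi_\lambda(-2,-2)$ as $\lambda$ ranges over $\F$.

\begin{example}\label{ex:trivial}
  If $G=G'=\emptyset$, then $\Phi_0=1$, while $\Phi_\lambda=(uv)^{-1}$
  for $\lambda\ne0$.  So over every field there is a bordered matrix of
  size $0$ and capacity $2$.
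\end{example}

The next result is our main tool.  It uses one copy of a bordered
matrix for all $k^2$ entries of a square matrix, at a cost of only
$O(k)$ further elements.

\begin{thm}\label{thm:storage}
  If there is a bordered matrix over $\F$ of size $g$ and capacity $c$,
  then, for every positive integer $k$,
  $$\tau_\F(20806k+g)\geq c^{k^2}.$$
\end{thm}

\begin{proof}
  Let $\ell$, $w_j$, and $z_j$ be as in Lemma \ref{lem:code}, and let
  $W$ be the $\ell\times k$ matrix with columns $z_1,z_2,\ldots,z_k$.
  Let $\mathbf{1}$ be the column of $k$ ones.  For a $k\times k$ matrix
  $\Lambda=(\lambda_{ij})$ over $\F$, set
  $$A=\begin{pmatrix}
    \Lambda & \mathbf{1}\alpha & W^{\mathsf T}\\
    \beta\mathbf{1}^{\mathsf T} & B & 0\\
    W & 0 & 0
  \end{pmatrix}.$$ Index the three blocks of rows by $D$, $G$, and $Z$,
  and the three blocks of columns by $D'$, $G'$, and $Z'$.  Here $D$
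  and $D'$ are copies of $[k]$, and $Z$ and $Z'$ are copies of
  $[\ell]$.  Form $M_\Lambda$ from $M(A)$ by adding one element in
  parallel with each element of $Z$ and one element in series with each
  element of $Z'$.  This matroid is $\F$-representable and has
  $2k+g+4\ell=20806k+g$ elements.

  Set $s=2+v$ and $t=2+u$.  For a set $X$ of rows and a set $Y$ of
  columns of $A$, write $P=Z-X$ and $Q=Z'-Y$.  By (\ref{eq:term}) and
  Lemma \ref{lem:pairs},
  \begin{equation}\label{eq:expand}
    R(M_\Lambda)=\sum_{X,Y}s^{|P|}\,t^{|Q|}\,
    u^{|X|-\rk A[X,Y]}\,v^{|Y|-\rk A[X,Y]}.
  \end{equation}
  We work in the ring $\mathbb{Q}[[s,t]]$, in which $u=t-2$, $v=s-2$,
  $1+u^{-1}$, and $1+v^{-1}$ are units.  Let $\mathcal{J}$ be the ideal
  generated by $s^{w_k+1}$ and $t^{w_k+1}$.  Modulo $\mathcal{J}$, only
  the terms of (\ref{eq:expand}) with $|P|\leq w_k$ and $|Q|\leq w_k$
  remain.  We compute the rank of $A[X,Y]$ for such a term.

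  Call a column $j\in D'$ \emph{exposed} if $\supp(z_j)\subseteq P$,
  and a row $i\in D$ \emph{exposed} if $\supp(z_i)\subseteq Q$.  Since
  $|P|\leq w_k<1300k$, Lemma \ref{lem:code}(b) shows that no linear
  combination of the vectors $z_j$ with two or more nonzero
  coefficients has its support in $P$.  This has two consequences: at
  most one column is exposed, and the vectors $z_j$ for the unexposed
  columns $j$ remain linearly independent when the coordinates in $P$
  are deleted.  The same statements hold for the rows and $Q$.

  Partition $X\cap D$ into the set $X_0$ of its exposed rows and the
  set $X_1$ of its other rows.  Partition $Y\cap D'$ into $Y_0$ and
  $Y_1$ likewise.  Set $X_G=X\cap G$ and $Y_G=Y\cap G'$.  In $A[X,Y]$,
  the rows in $Z-P$ are zero outside of the columns in $Y_1$, and they
  have rank $|Y_1|$.  So they can be used to clear those columns in all
  other rows, and deleting these rows and columns lowers the rank by
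  exactly $|Y_1|$.  In the matrix that is left, the columns in $Z'-Q$
  are zero outside of the rows in $X_1$, and they have rank $|X_1|$.
  Therefore
  \begin{equation}\label{eq:rank}
    \rk A[X,Y]=|X_1|+|Y_1|+\rk A[X_0\cup X_G,\,Y_0\cup Y_G].
  \end{equation}

  If $X_0$ or $Y_0$ is empty, then the right side of (\ref{eq:rank})
  does not depend on $\Lambda$.  Otherwise $X_0=\{i\}$ and $Y_0=\{j\}$
  for some $i,j\in[k]$, and the last rank in (\ref{eq:rank}) is
  $\rho=\rho_{\lambda_{ij}}(X_G,Y_G)$.  In that case
  $|X|=1+|X_1|+|X_G|+\ell-|P|$, and similarly for $|Y|$, so the term in
  (\ref{eq:expand}) is
  $$\bigl(s^{|P|}u^{\ell+1-|P|}\bigr)\bigl(t^{|Q|}v^{\ell+1-|Q|}\bigr)\,
  u^{-|Y_1|}\,v^{-|X_1|}\,u^{|X_G|-\rho}\,v^{|Y_G|-\rho}.$$ For fixed
  $i$ and $j$, the following choices are independent of one another:
  \begin{itemize}
  \item a set $P\supseteq\supp(z_j)$ and a set $Q\supseteq\supp(z_i)$,
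    each of size at most $w_k$,
  \item subsets $X_1$ of $D-\{i\}$ and $Y_1$ of $D'-\{j\}$, and
  \item subsets $X_G$ of $G$ and $Y_G$ of $G'$.
  \end{itemize}
  The sum over $P$ is $s^{w_j}$ times a unit, since exactly one set $P$
  has size $w_j$ and the others are larger.  Likewise, the sum over $Q$
  is $t^{w_i}$ times a unit.  The sums over $Y_1$ and $X_1$ are the
  units $(1+u^{-1})^{k-1}$ and $(1+v^{-1})^{k-1}$.  The sum over $X_G$
  and $Y_G$ is $\Phi_{\lambda_{ij}}$.  Thus there are a power series
  $R_0$ and units $U_{ij}$, none of which depends on $\Lambda$, for
  which
  \begin{equation}\label{eq:readout}
    R(M_\Lambda)\equiv R_0+\sum_{i,j\in[k]}
    s^{w_j}\,t^{w_i}\,U_{ij}\,\Phi_{\lambda_{ij}}\pmod{\mathcal{J}}.
  \end{equation}

  The constant term of $\Phi_\lambda$ in $\mathbb{Q}[[s,t]]$ is
  $\Phi_\lambda(-2,-2)$.  Choose $c$ elements of $\F$ for which these
  constant terms are different.  Let $\Lambda$ and $\Lambda'$ be
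  distinct matrices whose entries are among these $c$ elements, and
  choose $(i,j)$ with $\lambda_{ij}\ne\lambda'_{ij}$ and with $i+j$ as
  small as possible.  Since $w_1<w_2<\cdots<w_k$, only the summands
  $(i',j')$ of (\ref{eq:readout}) with $i'\leq i$ and $j'\leq j$ can
  contribute to the coefficient of $s^{w_j}t^{w_i}$, and the elements
  of $\mathcal{J}$ contribute nothing to it.  Apart from $(i,j)$
  itself, these summands are the same for $\Lambda$ as for $\Lambda'$.
  So the coefficient of $s^{w_j}t^{w_i}$ in
  $R(M_\Lambda)-R(M_{\Lambda'})$ is the constant term of $U_{ij}$ times
  $$\Phi_{\lambda_{ij}}(-2,-2)-\Phi_{\lambda'_{ij}}(-2,-2),$$ and this
  product is not zero.  Hence these $c^{k^2}$ matrices give different
  Tutte polynomials.
\end{proof}

To obtain bordered matrices of large capacity, we move a point along a
line that crosses the hyperplanes of a representable matroid one at a
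time.  The calculation below is of the same type as the one for
relaxing a circuit-hyperplane (see \cite{BO}).

\begin{lemma}\label{lem:line}
  Let $N$ be an $\F$-representable matroid of rank $d\geq2$ that has
  $h$ hyperplanes, and assume that $|\F|>h^2$.  Then there is a
  bordered matrix over $\F$ of size $|E(N)|$ whose capacity is at least
  the number of different values of $T(N|H;1,-1)$ as $H$ ranges over
  the hyperplanes of $N$.
\end{lemma}

\begin{proof}
  Represent $N$ by vectors that span $\F^d$.  For each hyperplane $H$,
  let $\nu_H$ be a nonzero linear functional that vanishes on $H$.  No
  two of these functionals are proportional, so
  $$\prod_H\nu_H(f)\prod_{\{H,H'\},\,H\ne H'}
  \bigl(\nu_H(e)\nu_{H'}(f)-\nu_{H'}(e)\nu_H(f)\bigr)$$ is a nonzero
  polynomial of degree $h^2$ in the coordinates of $e$ and $f$.  Since
  $|\F|>h^2$, there are $e,f\in\F^d$ at which it does not vanish.  Set
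  $e_\lambda=e+\lambda f$.  For each hyperplane $H$, there is exactly
  one $\lambda_H\in\F$ with $\nu_H(e_{\lambda_H})=0$, and these $h$
  scalars are distinct.

  Choose a set $G$ of $d-1$ elements of $N$ that, with $f$, forms a
  basis of $\F^d$, and set $G'=E(N)-G$.  Adding a multiple of $f$ to
  $e$ does not change the value of the polynomial above, so we may
  assume that $e$ is in the span of $G$.  Let $B(\lambda)$ be the
  matrix whose columns are the coordinates, in this basis, of
  $e_\lambda$ and of the elements of $G'$, with the coordinate of $f$
  first.  This is a bordered matrix of size $|E(N)|$.  For
  $S\subseteq E(N)$, let $r_\lambda(S)$ be the dimension of the span of
  $S$ and $e_\lambda$.  If $S=(G-X)\cup Y$, with $X\subseteq G$ and
  $Y\subseteq G'$, then $r_\lambda(S)=d-1-|X|+\rho_\lambda(X,Y)$.  Thus
  $$\Phi_\lambda=\sum_{S\subseteq E(N)}
  u^{d-1-r_\lambda(S)}\,v^{|S|-r_\lambda(S)}.$$ Let $\Phi_*$ be the sum
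  that is obtained from this one by replacing $r_\lambda(S)$ by
  $\min\{d,r(S)+1\}$.  It does not depend on $\lambda$.

  Take $\lambda=\lambda_H$.  If $S$ does not span $N$ and $e_\lambda$
  is in the span of $S$, then $H$ is the only hyperplane that contains
  $S$, so $\cl(S)=H$.  Hence $r_\lambda(S)=\min\{d,r(S)+1\}$ unless
  $\cl(S)=H$, in which case $r_\lambda(S)$ is $d-1$ rather than $d$.
  Therefore
  $$\Phi_{\lambda_H}=\Phi_*+\Bigl(1-\frac{1}{uv}\Bigr)
  \sum_{S\,:\,\cl(S)=H}v^{|S|-(d-1)}
  =\Phi_*+\Bigl(1-\frac{1}{uv}\Bigr)R(N|H;0,v).$$ So
  $\Phi_{\lambda_H}(-2,-2)=\Phi_*(-2,-2)+\frac{3}{4}\,T(N|H;1,-1)$, and
  the lemma follows.
\end{proof}

\section{Application: matroids over a given field}\label{sec:fields}

We begin with the graph to whose cycle matroid we apply Lemma
\ref{lem:line}.  For a positive integer $p$, construct $\Gamma_p$ as
follows:
\begin{itemize}
\item start with vertices $o,b_0,b_1,\ldots,b_p$ and the edges $ob_i$
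  for $0\leq i\leq p$,
\item for each $i\in[p]$, add two paths from $b_{i-1}$ to $b_i$, one
  with two edges and one with three, using new internal vertices, and
\item add a vertex $o'$ and join it to exactly one internal vertex of
  each of these $2p$ paths.
\end{itemize}
This graph is connected, and it has $4p+3$ vertices and $8p+1$ edges.
For $a\in\{2,3\}^p$, let $F_a$ be the subgraph that consists of the
edges $ob_i$ and, for each $i\in[p]$, the path with $a_i$ edges from
$b_{i-1}$ to $b_i$.  So $F_a$ is a fan whose rim has been subdivided.

\begin{thm}\label{thm:main}
  Let $\F$ be any field, let $n\geq 50000$, and set
  $m=\min\{n,\log|\F|\}$.  Then
  $$10^{-12}\,n^2m\leq\log\tau_\F(n)\leq n^2m.$$ Also,
  $10^{-12}\,n^3\leq\log\tau(n)\leq n^3$.
\end{thm}

The number of $\F$-representable matroids on $n$ elements is itself
$2^{O(n^2m)}$, by counting matrices and by Nelson's theorem.  So, over
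every field, the logarithm of the number of Tutte polynomials is within
an absolute constant factor of the logarithm of the number of matroids.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The upper bounds follow from Lemma \ref{lem:upper}.  Since
  $\tau(n)\geq\tau_{\mathbb{Q}}(n)$, only the lower bound on
  $\tau_\F(n)$ remains to be proved.

  We first show that $T(F_a;1,-1)=K(a)$ for $a\in\{2,3\}^p$.  Give each
  edge set $S$ the value $(-2)^{|S|-r(S)}$.  Let $F^i$ be the part of
  $F_a$ that consists of the edges $ob_0,ob_1,\ldots,ob_i$ and the
  first $i$ paths.  Let $C_i$ be the total value of the connected
  spanning subgraphs of $F^i$, so $C_p=T(F_a;1,-1)$.  Let $D_i$ be the
  total value of the spanning subgraphs of $F^i$ that have exactly two
  components, one containing $o$ and the other containing $b_i$.  We
  have $C_0=D_0=1$.  A subgraph counted by $D_i$ omits $ob_i$.  It
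  consists either of the whole $i$th path and a subgraph counted by
  $D_{i-1}$, or of all but one edge of that path and a subgraph counted
  by $C_{i-1}$.  Thus
  $$D_i=D_{i-1}+a_iC_{i-1}.$$ A subgraph counted by $C_i$ is either
  a subgraph counted by $D_i$ together with $ob_i$, or it consists of
  the whole $i$th path and a subgraph counted by $C_{i-1}$, with or
  without $ob_i$.  In the last case, including $ob_i$ raises the
  nullity by one.  Thus
  $$C_i=D_i+(1-2)C_{i-1}.$$ Setting $C_{-1}=0$, we get
  $D_i-C_i=C_{i-1}$ for all $i\geq 0$, and so
  $$C_i=a_iC_{i-1}+(D_{i-1}-C_{i-1})=a_iC_{i-1}+C_{i-2}$$ for
  $i\in[p]$.  This is recurrence (\ref{eq:continuant}), so $C_p=K(a)$.

  Let $N$ be the cycle matroid of $\Gamma_p$, which is representable
  over every field.  The subgraph $F_a$ is induced and connected.  The
  other vertices of $\Gamma_p$, namely, $o'$ and the internal vertices
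  of the unused paths, induce a tree.  So the edges of $F_a$ and of
  this tree form a hyperplane $H_a$ of $N$.  The edges of the tree are
  coloops of $N|H_a$, so $T(N|H_a;1,-1)=K(a)$.  Each hyperplane of $N$
  is determined by a partition of the vertices into two blocks, so $N$
  has fewer than $2^{4p+2}$ hyperplanes.  Lemmas \ref{lem:continuant}
  and \ref{lem:line} now give the following statement.
  \begin{itemize}
  \item[($*$)] If $|\F|\geq 2^{8p+4}$, then there is a bordered matrix
    over $\F$ of size $8p+1$ and capacity at least $2^{(p-1)/2}$.
  \end{itemize}

  We claim that there is a bordered matrix over $\F$ of size at most
  $n/2$ and capacity at least $2^{m/100}$.  If $m<100$, then Example
  \ref{ex:trivial} provides one.  If $m\geq100$, then take
  $p=\lfloor m/20\rfloor$.  We have $8p+4\leq m\leq\log|\F|$, so ($*$)
  applies; also, $8p+1\leq n/2$ and $(p-1)/2\geq m/40-1\geq m/100$.
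  This proves the claim.

  Finally, take $k=\lfloor n/50000\rfloor$, so that $20806k\leq n/2$
  and $k\geq n/10^5$.  By Theorem \ref{thm:storage} and the
  monotonicity of $\tau_\F$,
  \[\log\tau_\F(n)\geq\frac{k^2m}{100}\geq 10^{-12}\,n^2m.\qedhere\]
\end{proof}

The construction relies on parallel pairs, but the conclusion holds for
simple matroids, and so for arrangements of distinct hyperplanes
through the origin.

\begin{cor}\label{cor:simple}
  The logarithm of the number of Tutte polynomials of simple
  $\F$-representable matroids on $n$ elements is
  $\Theta(n^2\min\{n,\log|\F|\})$, with absolute implied constants.
\end{cor}

\begin{proof}
  Set $n'=\lfloor n/2\rfloor$.  There are at least
  $\tau_\F(n')/(n'+1)^2$ matroids on $n'$ elements that are
  $\F$-representable, have different Tutte polynomials, and have the
  same rank, say $r$, and the same number of loops.  Delete the loops,
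  leaving, say, $n''$ elements, and then add one element in series with
  each of these.  The resulting matroids are simple since each of their
  circuits has at least four elements.  By Lemma \ref{lem:pairs}, the
  series extensions replace $R(u,v)$ by
  $$(2+u)^{n''-r}\,R\Bigl(u(2+u),\frac{v}{2+u}\Bigr),$$ from which $R$
  can be recovered.  So the Tutte polynomials remain different.  Adjoin
  $n-2n''$ coloops, and apply Theorem \ref{thm:main}.
\end{proof}

\begin{example}
  The Tutte polynomial alone can force every representation of a
  matroid to use an exponentially large field.  Set
  $q_0=2^{n/10^{13}}$.  By Lemma \ref{lem:upper}, for large $n$, the
  $n$-element matroids that are representable over at least one field
  of order at most $q_0$ have at most
  $q_0^{n^2+1}\leq 2^{2n^3/10^{13}}$ Tutte polynomials in all.  In
  contrast, $\tau_{\mathbb{Q}}(n)\geq 2^{n^3/10^{12}}$.  The Tutte
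  polynomial determines the number of elements.  So all but a vanishing
  proportion of the Tutte polynomials of rational matroids on $n$
  elements belong to no matroid that is representable over a field of
  order at most $q_0$.  In the same way, since there are at most
  $2^{n^2}$ transversal matroids on $n$ elements, all but a vanishing
  proportion of these polynomials belong to no transversal matroid.
\end{example}

\section{Application: weight enumerators of binary
  codes}\label{sec:codes}

The \emph{weight enumerator} of a set $C$ of vectors is
$\mathcal{W}(C)=\sum_{c\in C}x^{|\supp(c)|}$.  Greene \cite{greene}
showed that the weight enumerator of a linear code is determined by the
Tutte polynomial of its matroid.  Over $\mathrm{GF}(2)$, this one
specialization already takes as many values as the Tutte polynomial
does, up to the constant in the exponent.

We use a second family of graphs.  For a positive integer $k$, let
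$\Delta_k$ consist of two disjoint paths $b_1b_2\ldots b_k$ and
$b'_1b'_2\ldots b'_k$ along with, for each $i\in[k]$, three
\emph{rungs}, which are paths with three edges from $b_i$ to $b'_i$
that use new internal vertices.  This graph has $11k-2$ edges.  For
$a\in\{2,3\}^k$, let $V_a$ consist of all vertices $b_i$ and $b'_i$
and, for each $i\in[k]$, the internal vertices of $a_i$ of the rungs
from $b_i$ to $b'_i$.

\begin{thm}\label{thm:codes}
  The binary linear codes of length $n$ have $2^{\Theta(n^2)}$
  different weight enumerators.
\end{thm}

\begin{proof}
  A weight enumerator is given by $n+1$ integers between $0$ and $2^n$,
  which gives the upper bound.  For the lower bound, set
  $k=\lfloor n/5212\rfloor$.

  Consider a perfect matching of the subgraph of $\Delta_k$ that $V_a$
  induces.  In each rung of that subgraph, the matching uses either
  just the middle edge or just the two end edges.  So either $b_k$ and
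  $b'_k$ are covered by one of $a_k$ rungs, or they are matched to
  $b_{k-1}$ and $b'_{k-1}$.  Thus the number of perfect matchings
  satisfies recurrence (\ref{eq:continuant}), and so it is $K(a)$.

  Identify edge sets of $\Delta_k$ with vectors over $\mathrm{GF}(2)$,
  and let $C_0$ be the cycle space.  The edge sets whose set of
  vertices of odd degree is $V_a$ form a coset $g_a+C_0$.  Each of them
  has at least $|V_a|/2$ edges, with equality precisely for the perfect
  matchings just counted.  So the term of least degree in
  $\mathcal{W}(g_a+C_0)$ is $K(a)x^{|V_a|/2}$.  The integer $|V_a|/2$
  lies between $3k$ and $4k$.  By Lemma \ref{lem:continuant}, there are
  an integer $d\leq 4k$ and a set $\Omega$ of at least
  $2^{(k-1)/2}/(k+1)$ words that have different continuants and that
  all satisfy $|V_a|/2=d$.

  Apply Lemma \ref{lem:code} with $\F=\mathrm{GF}(2)$.  For words
  $a^1,a^2,\ldots,a^k$ in $\Omega$, let $C$ be the code of length
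  $(11k-2)+\ell\leq n$ that is spanned by $C_0\times\{0\}$ and the
  vectors $(g_{a^j},z_j)$ for $j\in[k]$.  Append zero coordinates to
  make its length $n$.  The vectors $z_j$ are linearly independent, and
  each codeword that involves two or more of them has weight greater
  than $1300k$.  Therefore
  $$\mathcal{W}(C)\equiv\mathcal{W}(C_0)+\sum_{j\in[k]}
  x^{w_j}\,\mathcal{W}(g_{a^j}+C_0)\pmod{x^{1300k}}.$$ Take two
  different sequences of words, and let $j$ be the first position at
  which they differ.  The summands before the $j$th agree, and those
  after it have only terms of degree greater than $w_j+d$.  The
  coefficients of $x^{w_j+d}$ in the two $j$th summands are different
  continuants.  Since $w_j+d\leq1205k<1300k$, the two weight
  enumerators differ.  So there are at least $|\Omega|^k$ weight
  enumerators, and
  $$\log|\Omega|^k\geq k\Bigl(\frac{k-1}{2}-\log(k+1)\Bigr),$$ which is
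  at least a positive constant times $n^2$ for large $n$.
\end{proof}

\end{document}
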